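\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\newtheorem{Lemma}[Theorem]{Lemma}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
\textbf{\large CREATION OF ARBITRARY WAVE PROFILES IN\\
THE CAMASSA--HOLM AND RELATED EQUATIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Kardell found unbounded solutions of the Camassa--Holm and Novikov equations in which one peak enters from infinity. We show that in the Camassa--Holm equation every profile can be created in this way. Any two functions in \(H^1_{\loc}(\R)\), with no growth condition, are joined in any prescribed time by a weak solution that conserves energy locally and vanishes identically in between. For the \(b\)-family with \(b\ge1\), every absolutely convergent superposition of peakons can be created and destroyed without wave breaking. For the Degasperis--Procesi equation we also create arbitrary superpositions of admissible shockpeakons. This answers both questions left open by Kardell. For the Novikov equation, superpositions of peakons can be created under a one-sided decay condition, and some such condition is necessary.
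\end{abstract}

\section{Introduction}

The Camassa--Holm (CH) \cite{CH}, Degasperis--Procesi (DP) \cite{DP} and Novikov \cite{Nov} equations have weak solutions built from peaked waves, called peakons. Kardell \cite{Kar} discovered that, once unbounded solutions are admitted, a peak can be created at \(x=-\infty\) in finite time. He gave explicit examples with one peak for the Novikov and CH equations. His ansatz produced no creation for DP, and he left open whether that equation can create peakons, or the shockpeakons of Lundmark \cite{Lun}. We know of no later answer.

In this article we ask which profiles can be created, starting from the zero solution. For CH the answer is all of \(H^1_{\loc}(\R)\), the natural space for the weak formulation. Every such profile can also be destroyed, in as short a time as we like. In particular, the differential form of CH has a global conservative solution for initial data of arbitrary growth. Earlier constructions of conservative solutions need finite energy \cite{BC,HR}, constant asymptotics \cite{GHR}, or decay at one end and a boundedness condition at the other \cite{EK}. Those works produce a well-defined flow, whereas solutions in Kardell's unbounded setting are far from unique.

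We then turn to solutions made of peakons. For the \(b\)-family with \(b\geq1\), which includes CH and DP, we create any finite or infinite collection of peakons with prescribed final positions and amplitudes, provided that the sum converges absolutely. For DP we do the same with shockpeakons, and give closed formulas in the one-peak cases. The Novikov equation behaves differently, because its characteristics move in one direction only.

The plan of sweeping a small wave away with a reference solution, and then rescaling, is Coron's return method \cite{Cor}. For CH, controllability is known on the circle with an external force \cite{Gla,CDM}, and Perrollaz \cite{Per} proved asymptotic stabilization on an interval by boundary feedback. Here there is no force and no boundary, and the whole line has to be emptied in finite time. The main work is to deal with the tails of the data. Definitions and routine verifications are collected in the Appendix.

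\section{Camassa--Holm Solutions with Creation of Arbitrary Profiles}

The CH equation is
\[
u_t-u_{xxt}+3uu_x=2u_xu_{xx}+uu_{xxx}.
\]
For rapidly growing \(u\), the operator \(1-\partial_x^2\) cannot be inverted by convolution, so we keep the equation in differential form, as in \cite{Kar}. A continuous function \(u\) is a \emph{conservative solution} if \(u(\cdot,t)\) is bounded in \(H^1_{\loc}\), locally uniformly in \(t\), and there is a locally bounded \(P\) such that
\begin{equation}\label{cons}
\begin{gathered}
u_t+\left(\tfrac12u^2+P\right)_x=0,\qquad P-P_{xx}=u^2+\tfrac12u_x^2,\\
\left(u^2+u_x^2\right)_t+\left(uu_x^2+2uP\right)_x=0
\end{gathered}
\end{equation}
in the sense of distributions. The first two equations imply the weak form \eqref{weakb} with \(b=2\). The third is local conservation of energy. It forbids, for example, a peakon--antipeakon pair that appears from nothing at a finite point \cite[Example 2.1]{LS}. For any \(A,B\in C^1\),
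\begin{equation}\label{free}
u=A(t)e^x+B(t)e^{-x},\qquad P=-u_{xt}-\tfrac12u_x^2
\end{equation}
is a conservative solution.

\begin{Theorem}\label{ThCH}
Let \(f,g\in H^1_{\loc}(\R)\) and \(T>0\). There is a conservative solution of the Camassa--Holm equation on \(\R\times[0,T]\) such that
\begin{equation}\label{join}
u(\cdot,0)=f,\qquad u(\cdot,t)=0\ \text{ for }\tfrac T3\le t\le\tfrac{2T}3,\qquad u(\cdot,T)=g.
\end{equation}
Both \(f\) and \(g\) are attained in the strong topology of \(H^1_{\loc}\).
\end{Theorem}

We work with the characteristics \(x=q(\xi,t)\) and with the square root of \(q_\xi\), a variable used for periodic CH by Lee \cite{Lee}, following Lenells. Put \(U=q_t\) and \(Q=-q_{tt}\), and consider the system
\begin{equation}\label{L}
q_\xi=\phi^2,\qquad \phi_t=\tfrac12\psi,\qquad \psi_t=(U^2-P)\phi,\qquad P_\xi=Q\phi^2 .
\end{equation}
The first three equations give
\begin{equation}\label{L2}
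U_\xi=\phi\psi,\qquad Q_\xi=(P-U^2)\phi^2-\tfrac12\psi^2,
\end{equation}
and all four give
\begin{equation}\label{L3}
(U^2\phi^2+\psi^2)_t=(U^3-2PU)_\xi .
\end{equation}
By Lemma \ref{LemEul}, \(u(q,t)=U\) is then a conservative solution, with \(P_x=Q\). As functions of \(\xi\), \(P\) and \(Q\) solve a linear system with nonnegative coefficients and a nonpositive source. Hence
\begin{equation}\label{sign}
P\le0\text{ and }Q\le0\text{ at one label imply the same at all larger labels.}
\end{equation}
So the outer characteristics are convex in time. The next lemma uses this to attach completely arbitrary data to the right of a given characteristic.

\begin{Lemma}\label{LemExt}
Let \(q_0\in C^2[0,t_*)\) and \(P_0\in C[0,t_*)\) satisfy \(\ddot q_0\ge0\) and \(P_0\le0\). Let \(f\in H^1_{\loc}(\R)\) with \(f(q_0(0))=\dot q_0(0)\). Then there is a conservative solution in the whole region \(x\ge q_0(t)\), \(0\le t<t_*\), with initial value \(f\), whose left boundary is a characteristic carrying the values \((U,P,Q)=(\dot q_0,P_0,-\ddot q_0)\).
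\end{Lemma}

\begin{proof}
\emph{Step 1: local solutions.} Given \(\phi,\psi\in L^2(0,\xi)\), we recover \(q,U,P,Q\) by integrating their \(\xi\)-equations, starting from \(q_0,\dot q_0,P_0,-\ddot q_0\) at the label \(0\). Then \eqref{L} becomes an ordinary differential equation for \((\phi,\psi)\) in \(L^2(0,\xi)^2\), with a right-hand side that is Lipschitz on bounded sets. This is also true for \(\xi=\infty\). Differentiation under the integral sign shows that its solutions do satisfy \(q_t=U\) and \(U_t=-Q\).

Start from \(\phi=1\) and \(\psi=f'(q_0(0)+\cdot)\). For finite \(\xi\), let \(T^*(\xi)\in(0,t_*]\) be the lifespan in \(L^2(0,\xi)^2\), with \(T^*(0)=t_*\). Solutions restrict to solutions on shorter intervals, so \(T^*\) is nonincreasing. Moreover, if \(T^*(\xi)>t\), then \(T^*(\xi+\delta)>t\) for small \(\delta\). To see this, replace the data by zero beyond \(\xi+\delta\), and use continuous dependence at \(\delta=0\).

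\emph{Step 2: position controls energy.} Put \(E(\xi,t)=\int_0^\xi(U^2\phi^2+\psi^2)\). We claim that for every \(X\) and every compact \(J\subset(0,t_*)\) there is a constant \(C\), independent of \(\xi\), such that
\begin{equation}\label{key}
t_1\in J,\quad T^*(\xi)>t_1,\quad q(\xi,t_1)\le X\quad\Longrightarrow\quad E(\xi,t_1)\le C.
\end{equation}
By \eqref{L2}, \eqref{sign} and Gronwall's inequality in \(\xi\),
\[
q_{tt}\ge\tfrac12E,\qquad U^2\le\dot q_0^2+E,\qquad |P|\le e^{q-q_0}\left(|P_0|+|\ddot q_0|+E\right).
\]
Fix \(\xi\), and let \(C_0>0\) bound \(|\dot q_0|\) on \([0,\max J]\). The function \(U\) is nondecreasing in \(t\). If \(U(t)\le-2C_0\), then \(U_t\ge\frac38U^2\) on \([0,t]\), which forces \(U(t)\ge-8/(3t)\). Thus \(U\ge-C\) on \([t_1/2,t_1]\). Since \(q\ge q_0\) and \(q(t_1)\le X\), both \(|q|\) and \(\int|U|\,dt\) are bounded on this interval. There \eqref{L3} gives
\[
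|E_t|\le C(1+|U|)(1+E),
\]
so \(1+E(t_1)\le C(1+E(t))\) for every \(t\in[t_1/2,t_1]\). Since \(q\) is bounded, there is a point of this interval where \(q_{tt}\le C\), and hence \(E\le2C\). This proves \eqref{key}.

As \(\|\phi\|^2+\|\psi\|^2\le q-q_0+E\), it follows that
\begin{equation}\label{escape}
T^*(\xi)<t_*\quad\Longrightarrow\quad q(\xi,t)\to\infty\ \text{ as }t\uparrow T^*(\xi).
\end{equation}

\emph{Step 3: the region covered.} Let \(\bar q(t)=\sup\{q(\xi,t):T^*(\xi)>t\}\). This function is lower semicontinuous, \(\bar q(0)=\infty\), and we have a solution in the relatively open region \(q_0(t)\le x<\bar q(t)\).

Suppose that \(\bar q(t_1)<\infty\). By Step 1, the labels with \(T^*(\xi)>t_1\) form an interval \([0,\xi_*)\). If \(\xi_*\) were finite, then \(T^*(\xi_*)\le t_1\). But convexity in \(t\) gives \(q(\xi,t)\le\max(q(\xi_*,0),\bar q(t_1))\) for \(\xi<\xi_*\) and \(t\le t_1\). By continuity this bound would hold at \(\xi_*\) for \(t<T^*(\xi_*)\), contradicting \eqref{escape}.

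So \(\xi_*=\infty\), and \eqref{key} shows that \(\phi,\psi\in L^2(0,\infty)\) at time \(t_1\). We solve the equation in that space for \(t\) near \(t_1\); by uniqueness this is the solution we already have. Consequently the set \(I=\{t:\bar q(t)<\infty\}\) is open, and on \(I\) the curve \(\bar q=q(\infty,\cdot)\) is a \(C^2\) characteristic with continuous \(\bar P=P(\infty,\cdot)\le0\).

\emph{Step 4: the rest of the line.} On each component of \(I\), solve
\[
2\ddot\chi=\left(\dot{\bar q}^{\,2}-\bar P\right)\chi,
\]
with \(\chi=1\) and \(\dot\chi=0\) at one point. The coefficient is nonnegative, so \(\chi\ge1\) throughout. Put \(\sigma=2\dot\chi/\chi\) and
\[
u=\dot{\bar q}\cosh(x-\bar q)+\sigma\sinh(x-\bar q)\qquad\text{for }x\ge\bar q(t),\ t\in I.
\]
This has the form \eqref{free}. On the curve \(x=\bar q\) it has \(u=\dot{\bar q}\), \(P_x=-\ddot{\bar q}\) and \(P=\dot{\bar q}^{\,2}-\dot\sigma-\frac12\sigma^2=\bar P\). By Lemma \ref{LemEul} the two pieces fit together.
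\end{proof}

\begin{proof}[Proof of Theorem \ref{ThCH}]
The system \eqref{cons} is invariant under \(u\mapsto\eps^{-1}u(x,t/\eps)\) and under \(u\mapsto u(-x,T-t)\). It is therefore enough to find, for all small \(\eps>0\), a solution that starts from \(\eps f\) and vanishes for \(t\ge5\).

\emph{Step 1: a system that is regular at infinity.} The variable \(\theta=\arctan\sinh x\) maps the line onto \(|\theta|<\pi/2\). Consider
\begin{equation}\label{Reg}
\Theta_\xi=\alpha^2,\qquad\alpha_t=\tfrac12\beta\cos\Theta,\qquad\beta_t=R\alpha,\qquad R_\xi=-\tfrac12\beta^2\sin\Theta
\end{equation}
for \(-3\pi\le\xi\le\pi\) and \(0\le t\le4\). When \(\Theta(0,t)\) and \(R(0,t)\) are prescribed, this is an ordinary differential equation for \((\alpha,\beta)\) in \(L^2\times L^2\), Lipschitz on bounded sets. By Lemma \ref{LemReg}, wherever \(|\Theta|<\pi/2\) it yields a solution of \eqref{L} with
\begin{equation}\label{PR}
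\sinh q=\tan\Theta,\qquad P=Q\tanh q-R\sech q+\tfrac12U^2\tanh^2q .
\end{equation}
Choose smooth functions \(\zeta\) and \(\ell\) such that \(\zeta(t)=t\) on \([0,2]\), \(\zeta=0\) on \([3,4]\), \(\ell=0\) on \([0,3]\), and \(\ell(4)=2\pi\). Prescribe
\[
\Theta(0,t)=\ell(t)+\arctan\sinh(\eps f(0)t),\qquad R(0,t)=\dot\zeta+\tfrac12\zeta^2 .
\]
At \(t=0\), take \(\alpha=1\), so that \(\Theta=\xi\). Take \(\beta=0\) for \(|\xi|>1\), and
\[
\beta=\eps\left(f'(x)\cosh x-f(x)\sinh x\right),\quad\sinh x=\tan\xi,\qquad\text{for }|\xi|\le1.
\]
Since \(\Theta_{t\xi}=\alpha\beta\cos\Theta\), initially \(\Theta_t=\eps f\sech x\), that is \(U=\eps f\), for \(|\xi|\le1\).

For \(\eps=0\), the solution is given by
\[
\Theta_t=\zeta\sin\Theta+\dot\ell,\qquad\alpha=\sqrt{\Theta_\xi},\qquad\beta=\zeta\alpha,\qquad R=\dot\zeta+\tfrac12\zeta^2\cos\Theta .
\]
Up to \(t=3\) this flow fixes the multiples of \(\pi\), and afterwards it is a translation, in total by \(2\pi\). Also, \(\tan\frac12\Theta(1,2)=e^2\tan\frac12>1\). Hence
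\begin{equation}\label{ineq}
\Theta(-3\pi,t)<-\tfrac\pi2,\quad\Theta(\pi,t)>\tfrac\pi2,\quad\pm\Theta(\pm1,2)>\tfrac\pi2,\quad\Theta(-1,4)>\tfrac\pi2 .
\end{equation}
By continuous dependence, for small \(\eps\) the solution exists on \([0,4]\) and still satisfies \eqref{ineq}. The first two inequalities show that it defines a conservative solution \(\tilde u\) on all of \(\R\times[0,4]\).

\emph{Step 2: the final state.} Let \(\eta\) solve
\[
\dot\eta=R(-1,t)-\tfrac12\eta^2\cos\Theta(-1,t),\qquad\eta(0)=0.
\]
For \(\eps=0\) the solution is \(\zeta\), so \(\eta\) exists on \([0,4]\) for small \(\eps\). The function \(\gamma=\beta-\eta\alpha\) satisfies
\[
\gamma_t=-\tfrac12\eta\gamma\cos\Theta-\tfrac12\alpha\int_{-1}^\xi\gamma\,(\beta+\eta\alpha)\sin\Theta\,d\xi' .
\]
This is a linear equation in \(L^2(-3\pi,-1)\) with zero initial value, so \(\gamma=0\) on that interval. There \(\Theta_{t\xi}=\eta(\sin\Theta)_\xi\), which means that \(\tilde u=\eta(t)\sinh x+c(t)\cosh x\) for some \(c\). By \eqref{ineq}, these labels cover the whole line for \(t\) near \(4\). Using \eqref{free}, we continue with \((5-t)\tilde u(x,4)\) for \(4\le t\le5\), and then with zero.

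\emph{Step 3: the tails.} Let \(t_\pm<2\) be the first times at which \(\Theta(\pm1,t)=\pm\pi/2\). For \(t\le2\) we have \(q(0,t)=\eps f(0)t\) and \(R(0,t)\ge1\). So \(Q(0,t)=0\), and \eqref{PR} gives \(P(0,t)<0\) for small \(\eps\). By \eqref{sign}, Lemma \ref{LemExt} applies to the characteristic \(q(1,t)\), \(t<t_+\), with the data \(\eps f\). We replace \(\tilde u\) by the resulting solution in the region \(x\ge q(1,t)\), \(t<t_+\). By the symmetry \(u\mapsto-u(-x,t)\), we can do the same in \(x\le q(-1,t)\), \(t<t_-\).

The pieces fit together by Lemma \ref{LemEul}. No matching is needed at \(t=t_\pm\), since \(q(\pm1,t)\to\pm\infty\). The new solution starts from \(\eps f\) on the whole line and vanishes for \(t\ge5\). Strong convergence to the initial value is part of Lemma \ref{LemEul}.
\end{proof}

\section{Creation of Peakon Superpositions}

The solutions of Theorem \ref{ThCH} may break, as they must for rough data. We now construct solutions made of peakons, for a wider class of equations. With \(m=u-u_{xx}\), the \(b\)-family \cite{HS} and the Novikov equation are
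\[
m_t+um_x+bu_xm=0\qquad\text{and}\qquad m_t+u^2m_x+3uu_xm=0.
\]
The cases \(b=2\) and \(b=3\) are CH and DP. Our ansatz is
\begin{equation}\label{ansatz}
u=A(t)e^x+B(t)e^{-x}+w,\qquad w=\sum_j\bigl(p_j-r_j\sgn(x-x_j)\bigr)e^{-|x-x_j|},
\end{equation}
where the sum is finite, and \(r_j=0\) except for DP. Let \(\av{\cdot}_j\) be the mean of the one-sided limits at \(x_j\). For any continuous background \(A,B\), the ansatz is a weak solution when
\begin{align}
\dot x_j&=\av u_j,&\dot p_j&=(1-b)\av{u_x}_jp_j&&(b\text{-family}),\label{odeb}\\
\dot x_j&=\av u_j,&\dot p_j&=2\av u_jr_j-2\av{u_x}_jp_j,\quad\dot r_j=-\av{u_x}_jr_j&&(\text{DP}),\label{odeDP}\\
\dot x_j&=\av u_j^2,&\dot p_j&=-\av u_j\av{u_x}_jp_j&&(\text{Novikov}).\label{odeN}
\end{align}
It can be continued as long as the amplitudes stay bounded, if peaks are deleted when they reach \(\pm\infty\); see Appendix \ref{AppPeak}. All sums run over the peaks that are still present. We write
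\[
s_j=\sech x_j,\qquad n_j=|p_j|+|r_j|,\qquad h_j=\av{u_x}_j-\av u_j\tanh x_j,
\]
and put \(M=\sum n_j\) and \(N=\sum n_j/s_j\). Since \(e^{-|x-y|}\le\cosh x\sech y\),
\begin{equation}\label{wbound}
|\av w_j|,\ |\av{w_x}_j|\le\min(M,s_jN).
\end{equation}

\subsection{Multipeakon creation in the \texorpdfstring{\(b\)}{b}-family}

Let \(\mathcal P\) be the set of absolutely convergent superpositions of peakons,
\begin{equation}\label{classP}
f(x)=\int e^{-|x-y|}\,d\mu_f(y),\qquad\int\sech y\,d|\mu_f|(y)<\infty .
\end{equation}
Here \(2\mu_f=f-f''\). This class contains all multipeakons, all periodic peakons, and \(W^{2,p}(\R)\) for \(1\le p\le\infty\).

\begin{Theorem}\label{Thb}
Let \(b\ge1\), \(f,g\in\mathcal P\) and \(T>0\). The \(b\)-equation has a continuous weak solution that satisfies \eqref{join} and \(|u|+|u_x|\le C\cosh x\).

If \(f\) and \(g\) are finite sums of peakons, then \(u\) has the form \eqref{ansatz} at all times. The peaks of \(f\) are destroyed at infinity, the peaks of \(g\) are created at infinity, and there are no other peaks and no collisions.
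\end{Theorem}

\begin{proof}
By the symmetries used for Theorem \ref{ThCH}, it suffices to take \(\eps f\) to zero during \([0,2]\), for all small \(\eps\). Write \(\mu=\mu_f\).

\emph{The background.} We use \(K(t)\sinh x+L(t)\cosh x\). The first term expels the tails, and the second sweeps out what is left. Take a smooth \(L\ge0\), supported in \([1,2]\), with \(\int L=4\). To choose \(K\), put
\[
H(\lambda)=|\mu|\{y:\sech y\ge e^{-2}\lambda\},\qquad\kappa(\lambda)^2=\int_0^\lambda(1+H).
\]
The integral is finite by \eqref{classP}. For small \(t\), define \(D(t)\) by \(t=\int_0^Dd\lambda/\kappa\), and let \(K=\dot D=\kappa(D)\). Then \(K(0)=0\) and \(2\dot K=1+H(D)\), so \(H(D(t))\) is integrable at \(t=0\). Extend \(K\) to an absolutely continuous function, positive on \((0,1)\) and zero for \(t\ge1\), such that \(D(t)=\int_0^tK\) satisfies \(D(1)=1\). Then
\begin{equation}\label{HD}
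\int_0^2H(D(t))\,dt<\infty .
\end{equation}

\emph{The peakons.} If \(\mu\) has finite support, we start from \(\eps f\). Otherwise we restrict \(\eps\mu\) to \([-k,k]\) and move its mass away from the origin, to the next point of \(k^{-1}\mathbb Z\). In both cases
\begin{equation}\label{dom}
\sum n_j(0)\Phi(s_j(0))\le\eps\int\Phi(\sech y)\,d|\mu|\quad\text{for all nondecreasing }\Phi\ge0 .
\end{equation}
The constants below are independent of \(\eps\) and \(k\).

Consider a time interval starting at \(0\) on which \(\int M\,dt\le1\). There
\[
\dot s_j=-K(1-s_j^2)-s_j\av w_j\tanh x_j\le-K+(K+M)s_j\qquad(t\le1).
\]
Since \(\int(K+M)\le2\), an integrating factor gives
\begin{equation}\label{sj}
s_j(t)+D(t)-D(t')\le e^2s_j(t')\qquad(0\le t'\le t\le1).
\end{equation}
Thus every peak that is present at a time \(t\le2\) satisfies
\begin{equation}\label{alive}
s_j(0)\ge e^{-2}D(t),\qquad s_j(t)\le e^2s_j(0).
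\end{equation}
For \(t>1\), this follows from \(D(t)=1\) and \(s_j\le1\). Next, by \eqref{odeb},
\[
\frac d{dt}\bigl(p_js_j^{1-b}\bigr)=(1-b)h_j\,p_js_j^{1-b},\qquad h_j=Ks_j+\av{w_x}_j-\av w_j\tanh x_j .
\]
Hence \(|h_j|\le K+2M\). Since \(b\ge1\), \eqref{alive} gives \(n_j(t)\le Cn_j(0)\), and then \eqref{dom} gives
\begin{equation}\label{Mb}
M(t)\le C\eps H(D(t)),\qquad\sum s_jn_j\le C\eps .
\end{equation}
For small \(\eps\), \eqref{HD} now yields \(\int M\,dt\le\frac12\). By continuity, the solution exists and satisfies these estimates on all of \([0,2]\).

The angle \(\theta_j=\arctan\sinh x_j\) obeys
\begin{equation}\label{angle}
|\dot\theta_j-K\sin\theta_j-L|\le M .
\end{equation}
A peak present throughout \([1,2]\) would have \(\theta_j(2)-\theta_j(1)\ge\frac72>\pi\), which is impossible. So \(u(\cdot,2)=0\). This settles the case of finite sums.

In general we let \(k\to\infty\) by Lemma \ref{LemLim}. Its hypotheses hold by \eqref{HD} and \eqref{Mb}, because \(|\av u_j|+|\av{u_x}_j|\le C/s_j\), so that the second sum in \eqref{hyp} is at most \(CM\).
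\end{proof}

\subsection{Degasperis--Procesi solutions with shockpeakon creation}

We first answer Kardell's two questions by closed formulas. In \eqref{ansatz}, take \(A=0\), with no peak for \(t\le0\) and one peak for \(t>0\). For any \(c\ne0\), the choice
\[
B=e^{ct^3/3},\qquad x_1=\ln t+\tfrac13ct^3,\qquad p_1=ct^2,\qquad r_1=0
\]
gives \(\av u_1=t^{-1}+ct^2\) and \(\av{u_x}_1=-t^{-1}\), so it solves \eqref{odeDP}. A peakon is created at \(x=-\infty\) when \(t=0\). To the left of the peak, the coefficient of \(e^x\) tends to zero as \(t\downarrow0\), while that of \(e^{-x}\) does not. The ansatz of \cite{Kar}, which takes these coefficients equal, therefore misses this solution. Similarly,
\[
B=e^{-\sinh^2t}\cosh t,\quad x_1=\ln\sinh t-\sinh^2t,\quad p_1=-\sinh2t,\quad r_1=\tanh t
\]
gives \(\av u_1=\coth t-\sinh2t\) and \(\av{u_x}_1=\tanh t-\coth t\), and solves \eqref{odeDP}. Here a shockpeakon is created. It satisfies the entropy condition, since \(r_1>0\).

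For the general result, let \(\mathcal S\) be the set of functions
\[
f(x)=\int e^{-|x-y|}\,d\mu(y)-\int\sgn(x-y)e^{-|x-y|}\,d\rho(y)
\]
with \(\rho\ge0\) and \(\int\sech y\,d(|\mu|+\rho)<\infty\). Besides all admissible multi-shockpeakons, \(\mathcal S\) contains \emph{every bounded function that satisfies an Oleinik condition} \(f'\le C\). Indeed, take \(2\mu=f\,dy\) and \(2\rho=C\,dy-f'\). The resulting function is bounded, and \(1-\partial_x^2\) maps it to \(2\mu+2\rho'=f-f''\), so it equals \(f\).

\begin{Theorem}\label{ThDP}
Let \(f,g\in\mathcal S\) and \(T>0\). The Degasperis--Procesi equation has an entropy solution that satisfies \eqref{join} and \(|u|\le C\cosh x\). If \(f\) and \(g\) are finite sums of shockpeakons, then \(u\) has the form \eqref{ansatz}. The shockpeakons of \(f\) are destroyed at infinity and those of \(g\) are created there, without collisions.
\end{Theorem}

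\begin{proof}
We destroy \(f\), where \(\rho\ge0\), and \(g(-x)\), where \(\rho\le0\). The signs of the \(r_j\) are preserved by \eqref{odeDP} and reversed by \(u\mapsto u(-x,T-t)\). So both halves of the final solution come from approximations with \(r_j\ge0\). The estimates do not depend on these signs.

Use the background and the discretization of the previous proof, with \(|\mu|+|\rho|\) in place of \(|\mu|\). The bounds \eqref{sj}, \eqref{alive}, \eqref{angle} and \(|h_j|\le K+2M\) are unchanged. For the amplitudes, put
\[
d_j=\frac{r_j}{s_j},\qquad\gamma_j=\frac{p_j-2r_j\tanh x_j}{s_j},\qquad c_j=\frac{\gamma_j}{s_j}.
\]
Then \(n_j/s_j\) and \(|d_j|+|\gamma_j|\) differ by a factor of at most \(3\), and \eqref{odeDP} becomes
\begin{gather}
\dot d_j=-h_jd_j,\qquad\dot\gamma_j=-\bigl(h_j+\av{u_x}_j\bigr)\gamma_j-2h_jd_j\tanh x_j,\label{dg}\\
\dot c_j=-2h_jc_j-2\frac{h_j}{s_j}d_j\tanh x_j.\label{cj}
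\end{gather}
For \(t\le1\) we have \(\av{u_x}_j\ge K\cosh x_j-M\ge-M\). As long as \(\int M\le1\), \eqref{dg} therefore gives
\begin{equation}\label{ns}
n_j(t)/s_j(t)\le Cn_j(0)/s_j(0).
\end{equation}
With \eqref{alive} this gives \(n_j(t)\le Cn_j(0)\). As before, \eqref{Mb} holds on all of \([0,1]\) when \(\eps\) is small.

Now consider a peak that is present at \(t=1\). By \eqref{wbound},
\[
|h_j|/s_j\le K+2\min(M/s_j,N).
\]
For \(t\le\frac12\), \eqref{sj} gives \(s_j(t)\ge e^{-2}(1-D(\frac12))>0\). For \(\frac12\le t\le1\), \eqref{dom}, \eqref{alive} and \eqref{ns} give \(N\le C\eps\). Thus \(\int_0^1|h_j|/s_j\,dt\le C\). Since \(s_j(0)\geq e^{-2}\), \eqref{dg} and \eqref{cj} yield \(|c_j(1)|+|d_j(1)|\le Cn_j(0)\). So \(S=\sum(|c_j|+|d_j|)\) satisfies \(S(1)\le C\eps\).

On \([1,2]\) we have \(K=0\), \(M\le N\le3S\) and \(|h_j|\le|h_j|/s_j\le6S\). Hence \(\dot S\le CS^2\) between exits, at which \(S\) can only drop. It follows that \(M\le3S\le C\eps\) on \([1,2]\). By \eqref{angle}, all peaks have left at \(t=2\), and Lemma \ref{LemLim} applies as before. For a fixed finite sum, \eqref{angle} also shows that each gap \(\theta_{j+1}-\theta_j\) stays above \(e^{-1}\) times its initial value, minus \(C\eps\). So there are no collisions for small \(\eps\).
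\end{proof}

\subsection{Novikov solutions with multipeakon creation}

All characteristics of the Novikov equation move to the right. A wave that is being destroyed must therefore bring its entire left tail across the line. This is reflected in the hypotheses below, which restrict only the left tail of \(f\) and the right tail of \(g\).

\begin{Theorem}\label{ThN}
Let \(f,g\in\mathcal P\) satisfy \(\int e^{-y}\,d|\mu_f|<\infty\) and \(\int e^{y}\,d|\mu_g|<\infty\). Then all conclusions of Theorem \ref{Thb} hold for the Novikov equation.
\end{Theorem}

\begin{proof}
The symmetries are now \(\eps^{-1}u(x,t/\eps^2)\) and \(u(-x,T-t)\). Again it suffices to destroy \(\eps f\) during \([0,2]\), and we may assume \(f\neq0\).

\emph{The background.} Put \(z=e^{-2x}\), and let \(\nu\) be the image of \(e^y|\mu_f|\) under \(y\mapsto e^{-2y}\). Then \(\int z\,d\nu<\infty\). For \(a>0\), define
\[
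\kappa(a)^2=\int\min\bigl(1,\sqrt{a/z}\bigr)\,z\,d\nu(z),\qquad\tau(a)=\frac a{\kappa(a)^2}.
\]
The function \(\kappa\) is continuous, bounded and nondecreasing, \(\kappa(0+)=0\), and \(\kappa(a)a^{-1/4}\) is nonincreasing. So \(\tau\) increases strictly from \(0\) to \(\infty\), with \(\tau(9a)\ge3\tau(a)\) and \(\kappa(9a)\le2\kappa(a)\). Moreover,
\begin{equation}\label{kap}
\int\min(a,z)\,d\nu\le\kappa(a)^2,\qquad\int\frac z{\kappa(z)}\,d\nu<\infty,
\end{equation}
where the second bound follows from \(\kappa(a)^2\ge\int_{(0,a]}z\,d\nu\).

We use the background \(K(t)e^x+L(t)\cosh x\). On \([0,1]\), define \(K\) by \(K(0)=0\) and \(K(\tau(a))=\kappa(a)\). On \([1,2]\), let it decrease linearly to zero. Take a smooth \(L\ge0\), supported in \([1,2]\), with \(\int L^2=3\).

\emph{The interval \([0,1]\).} Put \(z_j=e^{-2x_j}\), \(a_j=z_j(0)\) and \(c_j=p_je^{x_j}\). If \(f\) is not a finite sum, we obtain the \(c_j(0)\) by restricting \(\eps e^y\mu_f\) to \([-k,k]\) and moving its mass to the right, to the next point of \(k^{-1}\mathbb Z\). In both cases,
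\begin{equation}\label{domN}
\sum|c_j(0)|\Phi(a_j)\le\eps\int\Phi\,d\nu\quad\text{for all nondecreasing }\Phi\ge0.
\end{equation}
In terms of \(v=e^{-x}u=K+\sum c_j\min(z,z_j)\), the system \eqref{odeN} reads
\[
\dot z_i=-2v(z_i)^2,\qquad\dot c_i=2v(z_i)\av{v_z}_i\,c_i .
\]
Suppose that \(|c_j|\le2|c_j(0)|\) for all \(j\) up to some time. Since \(z_j\le a_j\), \eqref{kap} and \eqref{domN} give, for small \(\eps\),
\[
|v(z)-K|\le\sum|c_j|\min(z,z_j)\le2\eps\kappa(z)^2\le\tfrac12\kappa(z).
\]
For \(t\ge\tau(a_j)\) it follows that \(\dot z_j\le-\frac12\kappa(a_j)^2\). So peak \(j\) can be present only while \(t\le3\tau(a_j)\). During that time \(K\le2\kappa(a_j)\), and hence \(|v(z_i)|\le3\kappa(a_j)\) whenever \(z_i\le z_j\). Only peaks with \(z_j\ge z_i\) contribute to \(\av{v_z}_i\). Therefore
\[
\left|\ln\frac{c_i(t)}{c_i(0)}\right|\le2\sum_j2|c_j(0)|\cdot3\kappa(a_j)\cdot3\tau(a_j)\le36\,\eps\int\frac z{\kappa(z)}\,d\nu,
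\]
where this sum includes all the initial peaks. For small \(\eps\) the right-hand side is less than \(\ln2\), so our supposition holds on all of \([0,1]\).

Since \(s_j|p_j|\le2|c_j|z_j\), the first sum in \eqref{hyp} is bounded. The \(j\)-th term of the second sum is at most
\[
4|c_j|\left(v(z_j)^2+z_j|v(z_j)\av{v_z}_j|\right)\le C|c_j(0)|\kappa(a_j)^2 .
\]
So that sum is at most \(C\int_{\{3\tau(z)\ge t\}}\kappa^2\,d\nu\), whose integral in \(t\) is at most \(3C\int z\,d\nu\).

\emph{The interval \([1,2]\).} The remaining peaks have \(\tau(a_j)\ge\frac13\). By \eqref{domN}, \(N(1)=\frac12\sum|c_j|(1+z_j)\le C\eps\). With \(V_j=s_j\av u_j\), the system \eqref{odeN} reads
\[
\frac d{dt}\tanh x_j=V_j^2,\qquad\frac d{dt}\frac{p_j}{s_j}=-V_j\,\frac{h_j}{s_j}\,\frac{p_j}{s_j}.
\]
By \eqref{wbound}, \(|V_j-K(1+\tanh x_j)-L|\le N\) and \(|h_j|/s_j\le K+2N\). Thus \(\dot N\le C(1+N)^2N\), and \(N\le C\eps\) on \([1,2]\). Both sums in \eqref{hyp} are at most \(CN\) here. A peak present throughout would increase \(\tanh x_j\) by at least \(\int(L-C\eps)_+^2\,dt>2\), which is impossible. So \(u(\cdot,2)=0\), and Lemma \ref{LemLim} finishes the proof.
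\end{proof}

Unlike for CH and DP, some decay of that tail is needed. The next result applies to a class of solutions that contains those just constructed.

\begin{Theorem}
Let \(u\) be a continuous weak solution of the Novikov equation on \(\R\times[0,T]\), such that \(m(\cdot,t)\) is a measure whose total variation on each compact set is bounded in \(t\). If \(u(\cdot,T)=0\) and \(m_0=m(\cdot,0)\) is a locally bounded function, then \(\int_{-\infty}^0|m_0|^{2/3}\,dx<\infty\). In particular, a nonzero constant can be neither destroyed nor created by such a solution.
\end{Theorem}

\begin{proof}
The velocity \(u^2\) is locally Lipschitz in \(x\). Its characteristics \(q(\xi,t)\), with \(q(\xi,0)=\xi\), move to the right and exist until they reach \(+\infty\). By \eqref{meas}, \(m\) solves a linear continuity equation with a locally bounded growth rate. In the region covered by these characteristics, \(m(\cdot,t)\) is therefore the image under \(q\) of \(m_0\exp(-\int_0^tu\av{u_x})\,d\xi\). So in that region \(m\) is locally bounded and \(u_x\) is continuous in \(x\). It follows that \(q_\xi=\exp\int_0^t2uu_x\), and
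\[
|m(q,t)|^{2/3}q_\xi=|m_0|^{2/3}.
\]
As \(m(\cdot,T)=0\), almost every label \(\xi<0\) with \(m_0(\xi)\ne0\) escapes by time \(T\). On its way it spends a time at least \(1/C\) in \([0,1]\), where \(C\) bounds \(u^2\) on \([0,1]\times[0,T]\). By H\"older's inequality,
\[
\int_{-\infty}^0|m_0|^{2/3}\,d\xi\le C\int_0^T\bigl(|m(\cdot,t)|([0,1])\bigr)^{2/3}\,dt<\infty.
\]
The statement about creation follows by applying this to \(u(-x,T-t)\).
\end{proof}

We have not found the exact decay condition for the Novikov equation, and we have not treated the \(b\)-family for \(b<1\).

\appendix

\section{Weak Solutions}

\subsection{Definitions}

Following \cite{HLS,Kar}, we write the \(b\)-family and the Novikov equation as
\begin{gather}
(1-\partial_x^2)u_t+(b+1-\partial_x^2)\partial_x\left(\tfrac12u^2\right)+\partial_x\left(\tfrac{3-b}2u_x^2\right)=0,\label{weakb}\\
(1-\partial_x^2)u_t+(4-\partial_x^2)\partial_x\left(\tfrac13u^3\right)+\partial_x\left(\tfrac32uu_x^2\right)+\tfrac12u_x^3=0.\label{weakN}
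\end{gather}
A \emph{weak solution} is continuous in time with values in \(L^1_{\loc}\), and satisfies the equation as a distribution in \((x,t)\). For \(b=3\), the term \(u_x^2\) is absent and \(u\) need only be locally bounded.

A weak solution of DP is an \emph{entropy solution} if \(F=u_t+(\frac12u^2)_x\) is locally integrable and
\begin{equation}\label{entropy}
\eta(u)_t+\omega(u)_x\le\eta'(u)F
\end{equation}
for all convex \(\eta\in C^2\), where \(\omega'(u)=u\eta'(u)\). This is the condition of Coclite and Karlsen \cite{CK}, with their convolution formula for \(F\) replaced by the differential equation \(F-F_{xx}=-\frac32(u^2)_x\), which is \eqref{weakb}.

\subsection{Characteristic variables}

The first lemma is the usual return from Lagrangian variables; compare \cite{HR,Lee}.

\begin{Lemma}\label{LemEul}
Suppose that \eqref{L} holds on a rectangle of labels and times. Assume that \(q,U,P,Q\) are continuous, that \((\phi,\psi)\) is \(C^1\) in time with values in \(L^2\times L^2\), and that \((\phi,\psi)\ne(0,0)\) a.e.\ at some time. Then \(u(q,t)=U\) defines a conservative solution in the image of the rectangle. It is strongly continuous in \(H^1_{\loc}\) at each time at which \(\phi\ne0\) a.e. Two such solutions, or one such solution and one of the form \eqref{free}, fit together to a conservative solution along a common boundary characteristic if \(U,P,Q\) agree there.
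\end{Lemma}

\begin{proof}
Both \(U\) and \(P\) are constant on intervals where \(q\) is constant, so they are continuous functions of \((x,t)\). The inequality \(|\Delta U|^2\le\Delta q\int\psi^2\) on each label interval shows that \(u(\cdot,t)\in H^1\), and \(u_x=\psi/\phi\) where \(\phi\ne0\). For a.e.\ label, \((\phi,\psi)\) is a nonzero solution of a linear system in \(t\), so the zeros of \(\phi\) are isolated. Thus for a.e.\ \(t\) we have \(\phi\ne0\) a.e., and then \(dx=\phi^2d\xi\) and \(u_x^2\,dx=\psi^2d\xi\).

Now take \((U\phi^2)_t=(\frac12U^2-P)_\xi\), the equations for \(P_\xi\) and \(Q_\xi\), and \eqref{L3}. Multiply each by \(\varphi(q,t)\), where \(\varphi\) is a test function, and integrate by parts. Changing variables gives \eqref{cons}, with \(P_x=Q\). The terms on a boundary characteristic involve only \(U,P,Q\), so they cancel when two pieces are joined.

Finally, for \(\varphi(x)\ge0\) we always have \(\int\varphi u_x^2\,dx\le\int\varphi(q)\psi^2\,d\xi\), with equality when \(\phi\neq0\) a.e. The right-hand side is continuous in \(t\). Together with weak continuity, this gives strong continuity at such times.
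\end{proof}

\begin{Lemma}\label{LemReg}
Consider a solution of \eqref{Reg} with smooth \(\Theta(0,\cdot)\) and \(R(0,\cdot)\), and with \(\alpha=1\) initially. Where \(|\Theta|<\pi/2\), define \(q\) and \(P\) by \eqref{PR}, and put
\[
\phi=\alpha\sqrt{\cosh q},\qquad\psi=\frac\beta{\sqrt{\cosh q}}+U\phi\tanh q .
\]
Then the hypotheses of Lemma \ref{LemEul} hold on every compact rectangle in this region.
\end{Lemma}

\begin{proof}
Since \(\Theta_{\xi t}=\alpha\beta\cos\Theta\), the function \(\Theta\) is \(C^2\) in time with values in \(W^{1,1}\). This gives the required regularity. The pair \((\alpha,\beta)\) solves a linear system in \(t\), so neither it nor \((\phi,\psi)\) vanishes. From \(\cos\Theta=\sech q\) we get \(q_\xi=\phi^2\), \(2\phi_t=\psi\) and
\[
\psi_t=\left(R\sech q-Q\tanh q+\tfrac12U^2\tanh^2q+U^2\sech^2q\right)\phi=(U^2-P)\phi .
\]
Hence \eqref{L2} holds. Differentiating \(R=Q\sinh q-P\cosh q+\frac12U^2\sinh q\tanh q\), we obtain
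\[
R_\xi=(Q\phi^2-P_\xi)\cosh q-\tfrac12(\psi-U\phi\tanh q)^2\sinh q .
\]
The last term equals \(-\frac12\beta^2\sin\Theta=R_\xi\), so \(P_\xi=Q\phi^2\).
\end{proof}

\subsection{Peakons on a background}\label{AppPeak}

For zero background, the equations \eqref{odeb}--\eqref{odeN} are well known \cite{HLS,Lun}. We check that the background changes nothing. If \(u_x\) is locally of bounded variation, then \(\partial_x(u_x^2)=2\av{u_x}u_{xx}\), and \eqref{weakb} and \eqref{weakN} become
\begin{equation}\label{meas}
m_t+(um)_x=(1-b)\av{u_x}m,\qquad m_t+(u^2m)_x=-u\av{u_x}m .
\end{equation}
For \(m=2\sum p_j\delta_{x_j}\), these are \eqref{odeb} and \eqref{odeN}.

With shocks, the equation \(\dot x_j=\av u_j\) is the Rankine--Hugoniot condition, so \(F\) has no singular part on the shocks. Between them, \(F-F_{xx}=-\frac32(u^2)_x\). It remains to check the jump conditions \([F]=0\) and \([F_x]=\frac32[u^2]\). From \([u]=[u_{xx}]=-2r_j\) and \([u_x]=-2p_j\), we find
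\begin{gather*}
[F]=-2\left(\dot r_j+\av{u_x}_jr_j\right),\\
[F_x]-\tfrac32[u^2]=-2\left(\dot p_j-2\av u_jr_j+2\av{u_x}_jp_j\right).
\end{gather*}
This gives \eqref{odeDP}. If \(A\) and \(B\) are absolutely continuous and all \(r_j\ge0\), then all jumps are downward and \eqref{entropy} holds.

Suppose that the amplitudes stay bounded up to some finite time. Then each \(x_j\) has a limit in \([-\infty,\infty]\), because \(\arctan\sinh x_j\) has a bounded derivative, or, in the Novikov case, because \(x_j\) is monotone. A term with \(x_j\to\pm\infty\) tends to zero locally uniformly. We delete it and continue, and the result is still a weak solution. Without shocks, \(u\) is locally Lipschitz, so peaks cannot meet at a finite point. If shockpeakons meet, we move them together from then on, each keeping its own \((p_j,r_j)\). The amplitude equations are linear in \((p_j,r_j)\), so the sums obey the equations of a single shockpeakon. There are only finitely many such events.

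The passage to infinite superpositions is a compactness argument of the kind used for multipeakon approximations in \cite{HR2}.

\begin{Lemma}\label{LemLim}
Let \(u_k\) be solutions of the form \eqref{ansatz} on \([0,2]\), with a common background. Suppose that, uniformly in \(k\),
\begin{equation}\label{hyp}
\sum s_jn_j\le C,\qquad\sum s_j\left(|\dot p_j|+|\dot r_j|+n_j|\dot x_j|\right)\le M_*(t),\qquad M_*\in L^1 .
\end{equation}
Then a subsequence converges in \(C([0,2];L^1_{\loc})\) to a weak solution \(u\) with \(|u|\le C\cosh x\). If there are no shocks, then \(u\) is continuous, \(|u_x|\le C\cosh x\) and \(\int\sech x\,d|m|\le C\). For DP with \(r_j\ge0\) and an absolutely continuous background, \(u\) is an entropy solution.
\end{Lemma}

\begin{proof}
We use \(e^{-|x-x_j|}\le s_j\cosh x\). By the first hypothesis, \(u_k\) and its pointwise derivative are bounded by \(C\cosh x\), and both have locally bounded variation in \(x\), uniformly in \(k\) and \(t\). By the second, the \(u_k\) are equicontinuous in time with values in \(L^1_{\loc}\). Without shocks they are equicontinuous with values in \(L^\infty_{\loc}\). The theorems of Helly and Arzel\`a--Ascoli give a convergent subsequence. Without shocks, we also have \(\partial_xu_k\to u_x\) in \(L^1_{\loc}\) at each time, with local uniform bounds. So we can pass to the limit in \eqref{weakb} or \eqref{weakN}.

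In the last case, \(|F_k|\le C(1+|\dot A|+|\dot B|+M_*)\) on compact sets. Hence \(F_k\to F\) weakly in \(L^1_{\loc}\), and \((\eta'(u_k)-\eta'(u))F_k\to0\) in \(L^1_{\loc}\) by dominated convergence. Thus \eqref{entropy} is preserved.
\end{proof}

\end{document}
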